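\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Complete separation and azeotropic locking of two-species Bose-Einstein condensates by a discrete breather in open optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the law of selective distillation for a symbiotic discrete breather from the coupled discrete nonlinear Schr\"odinger equations on $2L+1$ sites with boundary loss. We prove that a sufficiently tall two-species peak on an arbitrary background of bounded population relaxes to a symbiotic breather, with a height threshold independent of $L$. The species then evaporate at rates whose ratio is, to leading order in the exponent, $(\Omega_2/\Omega_1)^{2L}$, where $\Omega_j$ are their mean-field energies. Apart from borderline cases, there are two outcomes. Either the species separate, with impurity and evaporation loss both exponentially small in $L$, or the species fraction locks to an explicit azeotropic value independent of the initial state. The interspecies interaction may be arbitrarily strong relative to the intraspecies ones, and no parameter is varied in time.
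\end{abstract}

\maketitle

A Bose-Einstein condensate (BEC) in a deep optical lattice is described at the mean-field level by the discrete nonlinear Schr\"odinger equation (DNLSE) \cite{TS}. Strong interaction supports discrete breathers (DBs), which are oscillations confined to a few sites \cite{MA}. Simulations show that when atoms are removed at the ends of the lattice, the extended part of the cloud drains away and long-lived DBs remain \cite{LFO,Ng,HF}.

Mixtures with tunable interspecies interaction $\lambda_{12}$ are available in experiment \cite{Th}, and two species can share one symbiotic DB \cite{COB}. Bai \emph{et al.}\ \cite{Bai} discovered numerically that DBs can distil such a mixture. In their simulations the separation is efficient only when the species are decoupled. For a moving mixture that hits a DB, the extracted share of the atoms drops from $48.8\%$ at $\lambda_{12}=0$ to $2\%$ at $\lambda_{12}=0.35$. A stationary symbiotic DB becomes pure after $\lambda_{12}$ is lowered in steps to zero. No analytical expression for the purity or the yield was obtained.

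The closest rigorous work that we know concerns one species. Eckmann and Wayne \cite{EW1,EW2} considered a chain of $n$ sites with small coupling $\epsilon$ and weak damping $\gamma$ at one end. They proved that a state within $\gamma\epsilon^n$ of a DB drifts along the family of DBs at a rate of order $\gamma\epsilon^{2n-1}$; see also Ref.~\cite{CW}. Their constants depend on $n$, and their admissible neighborhood shrinks exponentially with $n$. The process known as quantum distillation \cite{HM,Xia} is different, as it sorts atoms by site occupancy.

In this paper, we prove that a stationary symbiotic DB distils the mixture by itself at fixed, nonzero $\lambda_{12}$. We obtain the evaporation rate of each species with an exponentially small relative error. The result is uniform in the lattice length, allows a disordered background that need not be small, and holds until the population falls to a fixed threshold. The rates obey a law of the kind that Rayleigh introduced for liquid mixtures \cite{Ray}. It gives asymptotically perfect purity and evaporation yield in one regime, and a formula for controlling the species fraction in the other.

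\section*{Results}

\subsection{The model of two-species condensates with boundary loss.}

We use the equations of Ref.~\cite{Bai} with equal loss rates $\gamma>0$ on the sites $n=-L,\dots,L$, where $L\ge3$:
\begin{equation}\label{model}
i\dot\psi_{j,n}=U_{j,n}\psi_{j,n}-\tfrac12(\psi_{j,n-1}+\psi_{j,n+1})-i\gamma\delta_{|n|,L}\psi_{j,n},\qquad
U_{j,n}=\sum_{k=1,2}\lambda_{jk}|\psi_{k,n}|^2 .
\end{equation}
Here $\psi_{j,\pm(L+1)}=0$ and $\lambda_{12}=\lambda_{21}$. All $\lambda_{jk}$ are positive, with minimum $\lambda_-$ and maximum $\lambda_+$. We write $|\psi_n|^2=|\psi_{1,n}|^2+|\psi_{2,n}|^2$ and
\begin{equation}
N_j=\sum_n|\psi_{j,n}|^2,\qquad S=N_1+N_2,\qquad m=\sum_{n\ne0}|\psi_n|^2,\qquad \Omega_j=\sum_k\lambda_{jk}N_k .
\end{equation}
Thus $m$ is the background population and $\Omega_j\in[\lambda_-S,\lambda_+S]$ is the mean-field energy of species $j$ in a DB. The species fraction is $x=N_1/S$, called $Rd_1$ in Ref.~\cite{Bai}. The populations $N=(N_1,N_2)$ are nonincreasing, and $S_0=S(0)$.

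Rescaling $\psi$ to unit norm multiplies the couplings by $S_0$. Large $S_0$ therefore means strong interaction compared with hopping, and it does not restrict the ratios of the $\lambda_{jk}$. Unless stated otherwise, the positive constants $c$, $C$, $S_*$ and those in $O(\cdot)$ depend only on $\lambda_{jk}$ and $\gamma$. No constant depends on $L$.

\subsection{Formation and evaporation of symbiotic discrete breathers.}

Let $\varphi_j$ have squared norm $N_j$, and suppose that the right-hand side of Eq.~(\ref{model}), evaluated at $\varphi$, equals $\omega_j\varphi_j$ for some complex $\omega_j$. We call $W_{j,n}=\varphi_{j,n}/\varphi_{j,0}$ a DB profile and $\Gamma_j=-2\,{\rm Im}\,\omega_j$ its evaporation rate.

\begin{proposition}
For $S\ge S_*$ there is a DB profile $W(N)$, smooth in $N$ and even in $n$, with
\begin{gather}
|W_{j,n}|=[2\Omega_j+O(1/S)]^{-|n|},\qquad \Gamma_j=4\gamma\,[2\Omega_j+O(1/S)]^{-2L},\label{rate}\\
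\ln(\Gamma_1/\Gamma_2)=2L\,[1+O(1/S)]\ln(\Omega_2/\Omega_1).\label{vol}
\end{gather}
\end{proposition}

The species with the smaller $\Omega_j$ has the longer tail, so it is the more volatile one. Our main theorem shows that these rates govern the full nonlinear dynamics.

\begin{theorem}
For every $B\ge1$ and $\theta\in(0,1/2]$ there are numbers $Q$ and $S_{**}$, independent of $L$, with the following property. Take any initial state with
\begin{equation}\label{init}
m(0)\le B,\qquad |\psi_{j,0}(0)|^2\ge\theta S_0\quad(j=1,2),\qquad S_0\ge S_{**},
\end{equation}
and put $t_*=S_0Q^L$. Then $S_0-S(t_*)\le CB$. For all $t\ge t_*$ with $S(t)\ge S_*$,
\begin{gather}
\max_{j,n}\left|\psi_{j,n}/\psi_{j,0}-W_{j,n}(N)\right|\le CL^4(\lambda_-S)^{-2L},\label{close}\\
\dot N_j=-\Gamma_j(N)\,N_j\,[1+O(\eta)],\qquad \eta=(C/S)^L.\label{law}
\end{gather}
\end{theorem}

The amplitudes and phases of the background are arbitrary, and it may contain secondary DBs. For large $S_0$, the time $t_*$ is much shorter than the evaporation times $1/\Gamma_j$. Both statements are proved in Methods.

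\section*{Distillation by a symbiotic breather}

We assume Eq.~(\ref{init}) and label the species so that $\Omega_2\ge\Omega_1$ at $t=t_*$. By Theorem~1, $\Omega_2/\Omega_1$ changes only by $O(B/S_0)$ before that time. Increasing $S_{**}$ if necessary, we have $N_j(t_*)\ge\theta S_0/2\ge4S_*$. By Eqs.~(\ref{vol}) and (\ref{law}), the true rates $\tilde\Gamma_j=-\dot N_j/N_j$ satisfy
\begin{equation}\label{ray}
\frac{d\ln N_1}{d\ln N_2}=\frac{\tilde\Gamma_1}{\tilde\Gamma_2}=e^{\ell},\qquad
\ell=2L[1+O(1/S)]\ln\frac{\Omega_2}{\Omega_1}+O(\eta).
\end{equation}
This is Rayleigh's equation with relative volatility $e^\ell$. We take $S_*$ so large that the $O(1/S)$ and $O(\eta)$ terms have modulus at most $1/4$.

\subsection{Complete separation at fixed interactions.}

\begin{theorem}
Let $\lambda_{22}>\lambda_{12}$, put
\[
\varrho=\min\left\{\frac{\Omega_2(t_*)}{\Omega_1(t_*)},\frac{\lambda_{22}}{\lambda_{12}}\right\},\qquad \alpha=\varrho^L,
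\]
and suppose that $\alpha\ge e$. Then there is a time $t_f\le t_*+(2\gamma)^{-1}(3\lambda_+S_0)^{2L}\ln\alpha$ at which
\begin{equation}
N_1(t_f)=\frac{N_1(t_*)}{\alpha},\qquad N_2(t_f)\ge\Big(1-\frac{\ln\alpha}{\alpha}\Big)N_2(t_*).
\end{equation}
\end{theorem}

\emph{Proof.} With $u=N_1/N_2$, the ratio $\Omega_2/\Omega_1=(\lambda_{12}u+\lambda_{22})/(\lambda_{11}u+\lambda_{12})$ is monotone in $u$. It is therefore at least $\varrho$ for $0\le u\le u(t_*)$. In this range $\ell\ge\frac32\ln\alpha-\frac14\ge\ln\alpha$, so $u$ decreases and stays in the range. Integrating Eq.~(\ref{ray}) gives
\[
N_2/N_2(t_*)\ge[N_1/N_1(t_*)]^{1/\alpha}.
\]
Until $N_1$ has fallen by the factor $\alpha$, the right-hand side is at least $\alpha^{-1/\alpha}\ge1-\alpha^{-1}\ln\alpha>1/2$. Hence $S>S_*$ throughout. The bound on $t_f$ follows from $\tilde\Gamma_1\ge2\gamma(3\lambda_+S_0)^{-2L}$. $\square$

Both products are nearly pure. The DB keeps almost all of species 2, and the atoms collected at the edges between $t_*$ and $t_f$ are almost entirely species 1. For fixed $\varrho>1$, however close to 1, the errors vanish exponentially in $L$.

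If $\lambda_{11}<\lambda_{12}<\lambda_{22}$, species 2 is retained whatever the initial fraction. If $\lambda_{12}$ is below both intraspecies couplings, the retained species is the one with the larger $(\lambda_{jj}-\lambda_{12})N_j$, so it can be selected by the loading.

\subsection{Azeotropic locking for controlling the species fraction.}

Now let $\lambda_{22}<\lambda_{12}$. Since $\Omega_2-\Omega_1=(\lambda_{12}-\lambda_{11})N_1-(\lambda_{12}-\lambda_{22})N_2\ge0$ at $t_*$, we also have $\lambda_{11}<\lambda_{12}$. The two energies coincide at the fraction
\begin{equation}\label{az}
x_{\rm az}=\frac{\lambda_{12}-\lambda_{22}}{2\lambda_{12}-\lambda_{11}-\lambda_{22}} .
\end{equation}
A DB with this fraction evaporates without changing its composition, as an azeotropic liquid does.

\begin{theorem}
Let $\lambda_{12}>\max(\lambda_{11},\lambda_{22})$. There are $c_\theta,C_\theta>0$, independent of $L$ and $S_0$, such that for all $t\ge t_*$ with $S(t)\ge S_*$,
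\begin{equation}
|x(t)-x_{\rm az}|\le C_\theta\left\{[N_2(t)/N_2(t_*)]^{c_\theta L}+\eta(t)\right\}.
\end{equation}
\end{theorem}

\emph{Proof.} Put $y=\ln u-\ln[x_{\rm az}/(1-x_{\rm az})]$ and use $p=\ln[N_2(t_*)/N_2]$ as time. Then $dy/dp=1-e^\ell\le-\ell$, and $0\le y(t_*)\le Y$ for some $Y=Y(\theta)\ge1$. Because $\lambda_{12}^2>\lambda_{11}\lambda_{22}$, the function $\ln(\Omega_2/\Omega_1)$ has a positive derivative in $y$. It thus has the sign of $y$ and modulus at least $c\min(|y|,1)$.

For $y\ge0$ this gives $dy/dp\le-cL\min(y,1)+C\eta$. For large $S_*$ it follows that $y\le Y$, and so $dy/dp\le-cLy/Y+C\eta$ when $y\ge0$. For $y\le-C'\eta$, with $C'$ large, we have $\ell<0$ and $dy/dp>0$. As $\eta$ is nondecreasing in time,
\[
-C'\eta\le y\le Ye^{-cLp/Y}+CY\eta .
\]
Finally, $|x-x_{\rm az}|\le|y|/4$. $\square$

Once species 2 has lost any fixed share of its atoms, the fraction is exponentially close to $x_{\rm az}$. For $\lambda_{11}<\lambda_{22}$, every value in $(0,1/2)$ is reached by a suitable choice of $\lambda_{12}$ alone. For long lattices, Theorems~2 and 3 cover all cases except the borderlines $\lambda_{22}=\lambda_{12}$ and $\Omega_1(t_*)=\Omega_2(t_*)$.

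\section*{Methods}

We first construct the profiles and show that they attract well-localized states. We then show that every state satisfying Eq.~(\ref{init}) becomes well localized.

\subsection{The breather profiles.}

Let $w_j=(\psi_{j,n}/\psi_{j,0})_{n\ne0}$ and $I_j=|\psi_{j,0}|^2=N_j/(1+\|w_j\|^2)$, where $\|\cdot\|$ is the Euclidean norm. Let $A$ be the linear part of Eq.~(\ref{model}) restricted to $n\neq0$, and let $b_n=\delta_{|n|,1}$. Then
\begin{gather}
i\dot w_j=(A+V_j-\omega_j)w_j-\tfrac12b,\qquad \dot N_j=-2\gamma I_j\big(|w_{j,L}|^2+|w_{j,-L}|^2\big),\label{ric}\\
V_{j,n}(N,w)=\sum_k\lambda_{jk}I_k|w_{k,n}|^2,\qquad \omega_j(N,w)=\sum_k\lambda_{jk}I_k-\tfrac12(w_{j,1}+w_{j,-1}).\nonumber
\end{gather}

\emph{Proof of Proposition 1.} As usual for strongly localized DBs \cite{MA}, we perturb from a single site. A profile is a fixed point of
\[
w_j\mapsto-\tfrac12(\omega_j-A-V_j)^{-1}b .
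\]
On the set $\|w_j\|\le1/(\lambda_-S)$ we have $\omega_j=\Omega_j+O(1/S)$ and $V_j=O(1/S)$, and both have bounded derivatives in $w$ and $N$. For large $S$ the map sends this set into itself, and its derivatives in $w$ and $N$ are $O(S^{-2})$. It therefore has a unique fixed point $W$, which is smooth in $N$ and even in $n$, with $\|\partial_NW\|\le CS^{-2}$.

For $n\ge1$ the fixed-point equation gives $W_{j,n}=-W_{j,n-1}/z_{j,n}$, where $W_{j,0}=1$ and
\[
z_{j,L}=2(\omega_j-V_{j,L}+i\gamma),\qquad z_{j,n}=2(\omega_j-V_{j,n})-1/z_{j,n+1}\quad(n<L).
\]
Hence $|z_{j,n}|=2\Omega_j+O(1/S)$. Taking the inner product of the eigenvalue equation with $\varphi_j$ gives $\Gamma_j=4\gamma\nu_j|W_{j,L}|^2$, with $\nu_j=(1+\|W_j\|^2)^{-1}$. This proves Eq.~(\ref{rate}).

To compare the species, put $\Delta=\Omega_2-\Omega_1$ and $d=\|W_2-W_1\|$. For any numbers $g_1,g_2$,
\[
\sum_k(\lambda_{2k}-\lambda_{1k})N_kg_k=\Delta g_1+O(S|g_2-g_1|).
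\]
Taking $g_k=\nu_k$ and $g_k=\nu_k|W_{k,n}|^2$ yields
\[
\omega_2-\omega_1=\Delta+O(|\Delta|S^{-2}+d),\qquad V_2-V_1=O(|\Delta|S^{-2}+d).
\]
The resolvent identity gives $d\le CS^{-2}(|\Delta|+d)$, so $d\le C|\Delta|S^{-2}$. Induction downward from $n=L$ now gives $z_{2,n}-z_{1,n}=2\Delta[1+O(S^{-2})]$. Therefore
\[
\ln\frac{|z_{2,n}|}{|z_{1,n}|}={\rm Re}\int_0^1\frac{(z_{2,n}-z_{1,n})\,ds}{z_{1,n}+s(z_{2,n}-z_{1,n})}=[1+O(1/S)]\ln\frac{\Omega_2}{\Omega_1}.
\]
Summing over $n$ and using $\ln(\nu_1/\nu_2)=O(|\Delta|S^{-3})$ proves Eq.~(\ref{vol}). $\square$

\subsection{A Lyapunov function for the damped chain.}

Define $\|r\|_\pm^2=\sum_{n\ne0}|n|^{\pm4}|r_n|^2$. The next lemma uses a weighted current, a lattice form of the Morawetz multiplier \cite{Mor}.

\begin{lemma}
There is a Hermitian pentadiagonal matrix $X$, with $c\le X\le C$, such that $\frac{d}{dt}\langle r,Xr\rangle\le-\frac14\|r\|_-^2$ whenever $i\dot r=Ar$.
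\end{lemma}

\emph{Proof.} The two halves of the chain decouple, so consider $1\le n\le L$ with $r_0=r_{L+1}=0$. Put
\[
j_n={\rm Im}(\bar r_nr_{n+1}),\qquad Y_n=|r_n|^2-{\rm Re}(\bar r_{n-1}r_{n+1}),\qquad a_n=\sum_{k=1}^nk^{-2}<2 .
\]
For $n<L$ one finds $dj_n/dt=\frac12(Y_n-Y_{n+1})-\gamma\delta_{n,L-1}j_n$. Thus
\[
\frac{d}{dt}\sum_{n<L}a_nj_n=\frac12\sum_{n<L}\frac{Y_n}{n^2}-a_{L-1}\Big(\frac12|r_L|^2+\gamma j_{L-1}\Big).
\]
For $n\ge2$ we use $2|r_{n-1}r_{n+1}|\le\frac{n+1}{n-1}|r_{n-1}|^2+\frac{n-1}{n+1}|r_{n+1}|^2$. The coefficient of $|r_n|^2$ in the resulting lower bound for $\sum n^{-2}Y_n$ is at least $5/8$ for $n=1$. For $2\le n<L$ it is at least
\[
\frac1{n^2}-\frac{n+2}{2n(n+1)^2}-\frac{n-2}{2n(n-1)^2}=\frac{n^2+1}{n^2(n^2-1)^2}\ge\frac1{n^4}.
\]
So the time derivative above is at least $\frac14\|r\|_-^2-C(|r_L|^2+|r_{L-1}|^2)$. Since $Ar$ solves the same equation as $r$,
\[
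\frac{d}{dt}\big(\|r\|^2+\|Ar\|^2\big)=-2\gamma\big(|r_L|^2+|\tfrac12r_{L-1}+i\gamma r_L|^2\big)\le-c\big(|r_L|^2+|r_{L-1}|^2\big).
\]
We take $\langle r,Xr\rangle=K(\|r\|^2+\|Ar\|^2)-\sum_{n<L}a_nj_n$ with $K$ large. $\square$

\subsection{Attraction to the breather profiles.}

Put $r_j=w_j-W_j(N(t))$ and $\mu=(\lambda_-S)^{-2L}$. Note that $\Gamma_j\le4\gamma\mu$ and that $\mu$ is nondecreasing in time.

\begin{lemma}
There are $\varepsilon,C_1>0$ with the following property. Suppose that $S\ge S_*$ and
\begin{equation}\label{H}
\max_{j,n}\ \sqrt S\,n^4|r_{j,n}|\le\varepsilon
\end{equation}
on $[t_0,t_0+C_1L^5]$. Then for all $t\ge t_0$ with $S(t)\ge S_*$,
\begin{equation}\label{decay}
S\|r\|^2\le C\varepsilon^2e^{-c(t-t_0)/L^4}+CL^8\mu^2/S .
\end{equation}
\end{lemma}

\emph{Proof.} Let $\omega_j$ and $V_j$ be evaluated at $w$, and let $\delta\omega_j$ and $\delta V_j$ be their differences from the values at $W$. Equation~(\ref{ric}) becomes
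\[
i\dot r_j=(A-{\rm Re}\,\omega_j)r_j+f_j-i\dot W_j,\qquad f_j=(V_j-i\,{\rm Im}\,\omega_j)r_j+(\delta V_j-\delta\omega_j)W_j .
\]
We choose $S_*$ large after $\varepsilon\le1$ is fixed. Under Eq.~(\ref{H}) we then have $n^4|w_{j,n}|\le2\varepsilon S^{-1/2}$, $\|r\|_++\|w\|_+\le C\varepsilon S^{-1/2}$ and $\|W\|_+\le C/S$. Also
\[
\big|\|w_k\|^2-\|W_k\|^2\big|\le\|r_k\|_-\|w_k+W_k\|_+\le C\varepsilon S^{-1/2}\|r\|_- .
\]
These bounds give
\begin{gather*}
|V_{j,n}|\le C\varepsilon^2n^{-8},\qquad |{\rm Im}\,\omega_j|\le C(\mu+\|r\|_-),\\
|\delta\omega_j|+\max_n|\delta V_{j,n}|\le C(1+\varepsilon\sqrt S)\|r\|_- .
\end{gather*}
Using $\|r\|_+\le L^4\|r\|_-$ in the term containing $\mu$, we obtain $\|f_j\|_+\le C\varepsilon\|r\|_-$. Next, $\|\partial_NW\|\le CS^{-2}$ and Eq.~(\ref{ric}) give
\[
\|\dot W_j\|_+\le CL^2S^{-1}\big(\mu+\max_{k,\pm}|r_{k,\pm L}|^2\big)\le CL^2\mu/S+C\varepsilon\|r\|_- .
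\]

Let $F=\sum_j\langle r_j,Xr_j\rangle$. The real scalar ${\rm Re}\,\omega_j$ does not contribute to $\dot F$. Since $X$ is banded, $|\langle Xr,f\rangle|\le C\|r\|_-\|f\|_+$. For small $\varepsilon$, Lemma~1 yields
\[
\dot F\le-\tfrac18\|r\|_-^2+CL^4\mu^2/S^2\le-cL^{-4}F+CL^4\mu^2/S^2 .
\]
Because $S$ is nonincreasing, this integrates to Eq.~(\ref{decay}) for as long as Eq.~(\ref{H}) holds. For $t\ge t_0+C_1L^5$, with $C_1$ and $S_*$ large, the right-hand side of Eq.~(\ref{decay}) is at most $\varepsilon^2/(4L^8)$. This implies Eq.~(\ref{H}) with $\varepsilon/2$ in place of $\varepsilon$, so by continuity Eq.~(\ref{H}) persists. The coordinates remain valid, since $w$ is bounded and $N_j\ge N_j(0)e^{-2\gamma t}$. $\square$

\subsection{Localization from a small boundary flux.}

The following estimate propagates smallness inward from the edges. For linear lattice equations, estimates of this kind are usually obtained with Carleman weights \cite{FRRS}. Here we split the time frequencies and use the fact that the nonlinearity is cubic, which keeps the constants independent of $L$.

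Write $\langle t\rangle=1+|t|$. Given $T\ge2$, put $J=[0,1]\cup[T-1,T]$ and
\[
\sigma(t)=\int_0^T\langle t-s\rangle^{-2}\big(|\psi_L(s)|+|\psi_{-L}(s)|+1_J(s)\big)\,ds .
\]
The triangle inequality gives $\sigma(s)\le\langle s-t\rangle^2\sigma(t)$. In this subsection $C$ may depend on a bound $B_1$ for the background, and $C_q$ may also depend on $q$.

\begin{lemma}
Suppose that $m\le B_1$ on $[0,T]$. For every $q\ge q_0(B_1)$ and $1\le t\le T-1$,
\begin{align}
|\psi_n(t)|&\le Cq^{1-|n|}+C_q\,q^{L-|n|}\sigma(t)^{1/2}\qquad(2\le|n|\le L),\label{loc}\\
|\psi_{\pm(L-1)}(t)|&\le C_q\big[\sigma(t)+q^{-3L}\big].\label{edge}
\end{align}
\end{lemma}

\emph{Proof.} We treat $n>0$; the other half is symmetric. Choose a smooth $\chi$ supported in $[0,T]$ and equal to 1 on $[1,T-1]$, with $0\le\chi\le1$ and $|\dot\chi|\le2$. Put $v_n=\chi\psi_n$ for $2\le n\le L$, and $v_n=0$ for all other integers $n$. Let $H_0$ be the hopping operator on $\mathbb Z$, which has norm 1, and define $G=i\dot v-H_0v$. Then $G_n$ vanishes unless $1\le n\le L+1$, and Eq.~(\ref{model}) gives
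\begin{equation}\label{G}
|G_n|\le\lambda_+|v_n|^3+C\,1_J+C(\delta_{n,1}+\delta_{n,2})+C(\delta_{n,L}+\delta_{n,L+1})|v_L| .
\end{equation}

\emph{Step 1: frequency splitting.} The Fourier transform in time satisfies $(E-H_0)\hat v=\hat G$. We solve this inward from the edge, and also by a Neumann series:
\[
\hat v_n=\sum_{k\ge1}P_k(E)\hat G_{n+k},\qquad \hat v=\sum_{l\ge0}E^{-l-1}H_0^l\hat G\quad(|E|>1).
\]
Here $P_0=0$, $P_1=2$ and $P_{k+1}=-2EP_k-P_{k-1}$, so $|P_k(E)|\le2(2|E|+1)^{k-1}$ for complex $E$. Fix a smooth $\phi$ equal to 1 on $[-1,1]$ and supported in $[-2,2]$, and let $R\ge4$. We multiply the first formula by $\phi(E/R)$ and the second by $1-\phi(E/R)$, and add them.

By Cauchy's estimates, $\phi(\xi)P_k(R\xi)$ and its first five derivatives are bounded by $C(7R)^{k-1}$. Its inverse transform is thus bounded by $C(7R)^{k-1}\langle t\rangle^{-5}$. Likewise, five integrations by parts bound the inverse transform of $[1-\phi(\xi)]\xi^{-l-1}$ by $C2^l\langle t\rangle^{-5}$. For $l=0$, boundedness near $t=0$ holds because this function differs from $\xi/(1+\xi^2)$ by an integrable one. Finally, $(H_0^l)_{nk}=0$ for $l<|n-k|$. With $\rho(t)=R\langle Rt\rangle^{-5}$ and $*$ denoting convolution in time, we arrive at
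\begin{equation}\label{split}
|v_n|\le C\sum_{k\ge1}(7R)^{k-1}\rho*|G_{n+k}|+C\sum_k(2/R)^{|n-k|+1}\rho*|G_k| .
\end{equation}
We shall use $\int\rho\,\langle t\rangle^3dt\le2$ and $\rho\le R\langle t\rangle^{-2}$.

\emph{Step 2: a weighted maximum.} Fix $t$ and put
\[
Z=\max_{n,s}\ q^{n-L}\langle s-t\rangle^{-1}|v_n(s)| .
\]
We may assume $Z>0$. Let the maximum be attained at $(n,s)$, and write $a=|v_n(s)|\le\sqrt{B_1}$. For all $k$ and $s'$,
\[
|v_k(s')|\le a\,q^{n-k}\langle s'-s\rangle .
\]
Apply Eq.~(\ref{split}) at $(n,s)$ with $R=q^{3/2}$. For $q\ge49$ we have $7R\le q^2$ and $2/R\le1/(2q)$. The terms of Eq.~(\ref{G}) contribute as follows.
\begin{itemize}
\item In the first sum, the cubic terms give at most $Ca^3\sum_{k\ge1}q^{2(k-1)-3k}\le Ca/q^3$.
\item In the second sum we use $|v_k|^3\le B_1|v_k|$, and they give at most $Ca\sum_k(2q)^{-|n-k|-1}q^{|n-k|}\le Ca/q$.
\item The sources at sites 1 and 2 enter only the second sum, because $n\ge2$. They give at most $Cq^{1-n}$.
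\item The terms containing $1_J$ and $v_L$ give at most $C_qq^{2(L-n)}\sigma(s)$.
\end{itemize}
For large $q$ the first two contributions are absorbed into the left-hand side. Hence either $a\le Cq^{1-n}$ or $a\le C_qq^{2(L-n)}\sigma(s)$. In the first case $Z\le Cq^{1-L}$. In the second,
\[
Z^2=q^{2(n-L)}\langle s-t\rangle^{-2}a^2\le C_q\langle s-t\rangle^{-2}\sigma(s)\le C_q\sigma(t).
\]
Thus $Z\le Cq^{1-L}+C_q\sigma(t)^{1/2}$. Since $|v_k(t)|\le q^{L-k}Z$, this proves Eq.~(\ref{loc}).

\emph{Step 3: the site next to the edge.} Apply Eq.~(\ref{split}) at $(L-1,t)$, now with $R=q^4$. The first sum involves only $G_L$ and $G_{L+1}$, and it is at most $C_q\sigma(t)$. In the second sum, the terms containing $1_J$ and $v_L$ obey the same bound, and the sources at sites 1 and 2 give $C_qq^{-3L}$. The cubic terms give at most
\[
CZ^3\sum_{k\le L}(2/q^4)^{|L-1-k|+1}q^{3(L-k)}\le C_qZ^3\le C_q\big[q^{-3L}+\sigma(t)\big],
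\]
where we used $\sigma\le C$. This proves Eq.~(\ref{edge}). $\square$

\subsection{Removal of the background.}

\emph{Proof of Theorem 1.} Put $B_1=64B\lambda_+/\lambda_-$. We fix $q\ge q_0(B_1)$ in Step 2, depending on $B$ and $\theta$, and set $Q=q^5$. The threshold $S_{**}$ is chosen last.

\emph{Step 1: the peak survives until $t_*$.} Let $D$ be $\frac12\sum_{j,k}\lambda_{jk}N_jN_k$ minus the Hamiltonian of the lossless lattice, that is,
\[
D=\frac12\sum_{j,k}\lambda_{jk}\sum_{n\ne n'}|\psi_{j,n}|^2|\psi_{k,n'}|^2+\sum_{j,n}{\rm Re}(\bar\psi_{j,n}\psi_{j,n+1}).
\]
The first term lies between $\lambda_-(S-m)m$ and $\lambda_+Sm$, and the second has modulus at most $\sqrt{2Sm}+m$. So for $m\le S/2$ and large $S$,
\begin{equation}\label{coer}
\tfrac14\lambda_-Sm-C\le D\le2\lambda_+Sm+C .
\end{equation}
Differentiation gives
\[
\dot D=-2\gamma\sum_{j,\pm}\Big[(\Omega_j-U_{j,\pm L})|\psi_{j,\pm L}|^2+\tfrac12{\rm Re}(\bar\psi_{j,\pm(L-1)}\psi_{j,\pm L})\Big].
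\]
Write $e_0=\sum_\pm|\psi_{\pm L}|^2$ and $e_1=\sum_\pm|\psi_{\pm(L-1)}|^2$, so that $\dot S=-2\gamma e_0$. Suppose that $m\le B_1$ and $S\ge S_0/2$ on $[0,T]$, with $T\le t_*$. For large $S_0$ we have $\Omega_j-U_{j,\pm L}\ge\lambda_-S_0/4$, and hence
\[
\dot D\le-\tfrac14\gamma\lambda_-S_0\,e_0+\frac{\gamma\,e_1}{\lambda_-S_0}.
\]
Young's inequality gives $\int\sigma^2\le C(1+\int_0^Te_0)$. Together with Eq.~(\ref{edge}) and $Tq^{-6L}\le S_0$, this yields
\[
\int_0^Te_1\,dt\le C_q\Big(S_0+\int_0^Te_0\,dt\Big).
\]
The same bound is trivial for $T<2$. For large $S_0$ we conclude that
\[
D(T)+\tfrac1{16}\lambda_-S_0\,[S_0-S(T)]\le D(0)+C_q\le3\lambda_+S_0B .
\]
By Eq.~(\ref{coer}), $m(T)\le B_1/2$ and $S_0-S(T)\le B_1$. These improve the assumed bounds, so by continuity they hold on all of $[0,t_*]$. This proves the first claim of the theorem. It also gives $I_j\ge\theta S_0/2$ on this interval.

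\emph{Step 2: a quiet time window.} In this step $C$ may depend on $B$ but not on $q$. Take $T=t_*$ in Lemma~3. By Step 1, $\int\sigma^2\le C$, so there is $t_0\in[t_*/4,t_*/2]$ with $\sigma(t_0)\le Ct_*^{-1/2}$. On $[t_0,t_0+C_1L^5+1]$ we then have $\sigma\le CL^{10}t_*^{-1/2}$. The last term of Eq.~(\ref{loc}) is therefore at most $C_qL^5(S_0q^L)^{-1/4}q^{-|n|}$. For $S_0$ large, uniformly in $L$, it follows that
\[
|\psi_n|\le Cq^{1-|n|}\qquad(2\le|n|\le L)
\]
throughout the window.

It remains to bound $\psi_{\pm1}$. Let $h=q^{-1/2}$ and $t\in[t_0,t_0+C_1L^5]$. Integrating the equation at site 2 gives $|\int_t^{t+h}\psi_1|\le C/q$. At the central site,
\[
\psi_{j,0}=i\dot\psi_{j,0}/U_{j,0}+O(1/S_0),\qquad U_{j,0}\ge cS_0,\qquad |\dot U_{j,0}|\le C\sqrt{S_0}.
\]
An integration by parts gives $|\int_t^s\psi_0|\le CS_0^{-1/2}$ for $t\le s\le t+h$. The equation at site 1 then gives $|\psi_1(s)-\psi_1(t)|\le C(h+S_0^{-1/2})$. Averaging over $s$, we find $|\psi_1(t)|\le Cq^{-1/2}$ for $S_0\ge q$. The same holds at site $-1$.

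Consequently $\sqrt S\,n^4|w_{j,n}|\le C(\theta q)^{-1/2}$ for all $n\ne0$. We fix $q$ so that this is at most $\varepsilon/2$. Since $\sqrt S\,n^4|W_{j,n}|\le CS^{-1/2}\le\varepsilon/2$, Eq.~(\ref{H}) holds on $[t_0,t_0+C_1L^5]$.

\emph{Step 3: the evaporation law.} Lemma~2 now applies. For $t\ge t_*$ we have $t-t_0\ge S_0q^{5L}/2$, so the exponential in Eq.~(\ref{decay}) is at most $\mu(0)^2\le\mu(t)^2$. Thus $\|r\|\le CL^4\mu$, which is Eq.~(\ref{close}). By Eq.~(\ref{rate}), $|W_{j,L}|\ge(3\lambda_+S)^{-L}$, and therefore
\[
\frac{|r_{j,\pm L}|}{|W_{j,L}|}\le CL^4\Big(\frac{3\lambda_+}{\lambda_-^2S}\Big)^L\le(C/S)^L .
\]
Also $I_j=\nu_jN_j[1+O(\|r\|)]$. Substituting these estimates into the equation for $\dot N_j$ in Eq.~(\ref{ric}) gives Eq.~(\ref{law}). $\square$

\section*{Conclusion}

We have shown that a tall symbiotic DB in an open lattice sheds its background and then evaporates according to a Rayleigh law, with a relative volatility exponential in the lattice length. If the less volatile species repels itself more strongly than it repels the other, the mixture separates with exponentially small impurity and evaporation loss. If the interspecies interaction exceeds both intraspecies ones, the fraction locks to the value in Eq.~(\ref{az}). The selective distillation observed in Ref.~\cite{Bai} thus requires neither decoupling the species nor changing any parameter in time.

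The results concern the mean-field equations at strong interaction. We have not evaluated the thresholds $S_*$ and $S_{**}$, and we make no claim about the particular parameter values or the transmission setups of Ref.~\cite{Bai}. The initial transient may cost a population of order $B$, independent of $L$. The separation time also grows exponentially with $L$, so an experiment would use a short lattice; the estimates hold from seven sites upward.

\end{document}
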